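\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bF}{\bar F}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}

\title{{\Large\textbf{When Is Ignorance Bliss?\\ Screening and Firm Value at Every Level of Noise}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the model of Feng, Wang, Wu and Zhang, noise in a firm's internal information worsens its investment decisions but improves its pool of managers. Their result on the net effect concerns uniformly distributed ability and extreme levels of noise. This paper treats general distributions and every level of noise. Under a sharp hazard-rate condition, the marginal value of noise changes sign at most once. With symmetric noise, firm value is U-shaped for all increasing hazard rates if and only if investment costs at most half of a successful project's output. For every ability distribution and every available information system, the firm's best coarsening pools the most favorable signals and keeps the rest.
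\end{abstract}

\section{Introduction}

A firm's information system tells it which projects to abandon. It also affects who applies to run them, because a weak manager is willing to take a job in which his failures are likely to be stopped before they become costly to him. \citet{FWWZ}, henceforth FWWZ, model this interaction and show that a noisier signal raises the lowest ability in the applicant pool.

Their result on the net effect of noise is their Proposition 4. It assumes uniformly distributed ability and a binary signal with two error rates. It states that firm value falls with both error rates when either is near zero, and rises with both when the signal is nearly useless. FWWZ leave the intermediate range open. They assert in a footnote that firm value is U- or V-shaped in symmetric noise, and they study the choice of information numerically.\footnote{See their Sections 5.1 and 5.2. All references to FWWZ are to the arXiv version.}

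In this paper, we determine the effect of noise over its whole range. Our main result, Proposition \ref{prop:main}, is a single-crossing property. If a suitably weighted hazard rate of ability is nondecreasing, then noise that is weakly beneficial at the margin becomes strictly beneficial at noisier systems. The comparison covers proportional increases in the two error rates, increases in the false-negative rate alone, and a wider set of changes that we identify exactly. The hazard-rate condition is also necessary, if the conclusion is to hold whatever the level of the hazard rate and whatever the distribution of ability above the break-even type.

This result decides the U-shape assertion. Let $m$ be the total cost of investment as a fraction of a successful project's output. If $m\le1/2$, firm value is U-shaped for every distribution with a nondecreasing hazard rate. For every $m>1/2$, there is a log-concave density under which intermediate noise beats both extremes. A stronger condition, met by every Beta$(\alpha,\beta)$ distribution with $\alpha\ge1$, gives the U-shape at all costs.

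We also characterize when the local conclusion of FWWZ holds. In the Beta family, it holds exactly when $\alpha>1$. Their statement for the uniform distribution therefore needs a correction: in that case, firm value always increases in the false-positive rate. The non-monotonicity that they emphasize does hold there, and we locate the turning point in closed form.

Finally, we let the firm coarsen an arbitrary information system. With no condition on the shape of the ability distribution, it is optimal to merge the most favorable signals into one grade and keep all others. When every system is available, a single function of the ability distribution determines whether the firm should choose perfect information, no information, or a test that errs only by passing bad projects.

\section{Related Literature}

Our paper builds directly on FWWZ. The model, the constant wage, the investment cutoffs for binary signals, and the division of the marginal value of noise into a screening term and an investment term are theirs. Their mechanism belongs to a literature in which poor information substitutes for commitment (e.g., \citealp{Cremer}).

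A second group of studies examines how evaluation affects participation. \citet{Alonso} shows that a firm may prefer noisy interviews because of their effect on applications. \citet{Rosar} and \citet{HR} find that imperfect tests can be optimal when testing is voluntary. Rosar's optimal test has no false positives, whereas ours, which is meant to discourage weak applicants, has no false negatives. \citet{SZ} show that high precision can hurt a principal by encouraging weak agents to signal. These papers study other models and do not give the shape of firm value in the present one.

Our design result uses tools from Bayesian persuasion. We represent information by a convex function, as in \citet{GK}, and evaluate signals under a reference prior, as in \citet{AC}. Pooling one tail of the signals is known as censorship \citep{KMZ}. The idea that pooling a small interval brings a gain of larger order than its cost appears in \citet{BHM}. One case of our hazard-rate condition is the increasing generalized failure rate studied by \citet{Lariviere}.

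\section{Model}

This section restates the model of FWWZ with a general information system.

\subsection{Timing of Events}

A firm hires a manager for a project that yields $1$ on success and $0$ on failure. All parties are risk-neutral. A candidate privately knows his type $\theta\in(0,1)$, which is his probability of success. Types have distribution $F$ with a continuous, positive density $f$ on $(0,1)$.

The firm first announces a wage $w(\hat\theta)\ge0$, paid only on success, for each reported type $\hat\theta$. Candidates who expect a strictly positive payoff form the managerial pool. One is drawn at random and reports his type.

The firm then privately observes a signal $s$. Its distribution is $P_1$ if the project would succeed and $P_0$ if it would fail. The \emph{information system} $(P_1,P_0)$ is public. Finally, the firm decides whether to invest. Investment costs the firm $k>0$ and the manager $c>0$. Without investment, both receive zero. We write
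\[
m=k+c<1,\qquad a=1-m.
\]

\subsection{Discussion of Assumptions}

We allow any signal space. FWWZ consider binary signals with false-negative rate $q_1=P_1(s=0)$ and false-positive rate $q_0=P_0(s=1)$.

We require the wage to be nondecreasing in reported ability. In the setting of FWWZ, this singles out their constant wage, so the value function below is the one in their Proposition 4. Some restriction is needed: Appendix \ref{app:wage} shows that an unrestricted wage schedule can do better than their contract and that no optimal schedule then exists.

\subsection{Optimization Objectives and Equilibrium}

The firm cannot commit to an investment rule. It believes the report and invests if and only if
\[
\Pr(\text{success}\mid s,\hat\theta)\,[1-w(\hat\theta)]>k.
\]
A wage schedule is \emph{incentive compatible} if truthful reporting is optimal for every type. The payoff from truthful reporting is the rent $R(\theta)$, and the pool is $\{\theta:R(\theta)>0\}$. Firm value $V$ is expected profit conditional on the manager being drawn from the pool.

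We use the notation $\bF=1-F$ and
\[
h=\frac{f}{\bF},\qquad g(x)=(1-x)h(x),\qquad L(x)=\int_x^1\bF(\theta)\,d\theta,\qquad \rho(x)=\frac{L(x)}{(1-x)\bF(x)}.
\]
Thus $h$ is the hazard rate and $L(x)=\int(\theta-x)^+dF(\theta)$. The ratio $\rho(x)$ is the average fraction of the distance from $x$ to $1$ covered by the types above $x$.

\section{Model Solution}

\subsection{Managerial Rent}

Define the reference probability $P=aP_1+mP_0$ and the \emph{hurdle}
\[
T(s)=m\,\frac{dP_0}{dP}(s)\in[0,1].
\]
The symbol $\E$ denotes expectation under $P$, so $\E T=m$. The joint surplus from investing with type $\theta$ after signal $s$ is
\begin{equation}\label{eq:surplus}
\theta a\,dP_1-(1-\theta)m\,dP_0=(\theta-T)\,dP.
\end{equation}
The hurdle is therefore the ability above which investment is worthwhile. Let $t\le m$ be its essential infimum.

\begin{proposition}\label{prop:rent}
For any information system:
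\begin{itemize}
\item[i)] The constant wage $w^*=c/m$ is incentive compatible. It gives the rent $R(\theta)=(c/m)\E(\theta-T)^+$, the pool $(t,1)$, and the firm value
\begin{equation}\label{eq:V}
V=\frac{k}{m}\,\frac{\E L(T)}{\bF(t)}.
\end{equation}
\item[ii)] If $t>0$, every nondecreasing, incentive-compatible wage schedule with a nonempty pool has pool $(t,1)$ and equals $w^*$ on it.
\end{itemize}
\end{proposition}

All proofs are in Appendix \ref{app:proofs}. The wage $w^*$ divides output in the same proportion as cost, so the parties agree on when to invest. We use it throughout, including when $t=0$.

\subsection{The Screening Effect of Information Quality}

If $s'$ is a garbling of $s$, its hurdle is $\E[T\mid s']$. Garbling therefore weakly raises $t$, which is the screening effect of FWWZ for general signals.

For binary signals, let $\q=(q_1,q_0)$ range over
\[
\Q=\{\q:q_1>0,\ q_0>0,\ q_1+q_0<1\}.
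\]
This set contains every informative system in the square $(0,1/2]^2$ studied by FWWZ. The good signal has reference probability $p$ and hurdle $t$, and the bad signal has hurdle $u$, where
\begin{equation}\label{eq:ptu}
p=a(1-q_1)+mq_0,\qquad t=\frac{mq_0}{p},\qquad u=\frac{m(1-q_0)}{1-p}.
\end{equation}
These are the cutoffs $\theta_1$ and $\theta_0$ of FWWZ. They satisfy $0<t<m<u<1$ and
\begin{equation}\label{eq:ident}
p(1-t)=a(1-q_1),\qquad (1-p)(1-u)=aq_1.
\end{equation}

\section{Information Quality and Firm Value}

Section \ref{sec:marginal} signs the marginal value of noise, Section \ref{sec:shape} describes the shape of firm value, and Section \ref{sec:design} solves the design problem.

\subsection{Marginal Value of Information Quality}\label{sec:marginal}

Let $d=(d_1,d_0)\ne0$, with $d_1,d_0\ge0$, be a direction in which noise is added. Define
\[
\omega_d(\theta)=ad_1\theta+md_0(1-\theta),\qquad \kappa_d(\theta)=\omega_d(\theta)h(\theta).
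\]
Differentiating (\ref{eq:V}) gives
\begin{equation}\label{eq:grad}
d\cdot\nabla V=\frac{k\,\Phi_d}{m\bF(t)},\qquad
\Phi_d=\kappa_d(t)\Big[L(t)+\frac{1-p}{p}L(u)\Big]-\int_t^u\omega_d\,dF.
\end{equation}
The first term of $\Phi_d$ is the gain from screening and the second is the loss from worse investment. We begin with what follows without any shape restriction.

\begin{proposition}\label{prop:general}
For every $F$:
\begin{itemize}
\item[i)] On $\Q$, $\partial V/\partial q_1\ge0$ implies $\partial V/\partial q_0>0$. Both derivatives are positive near $(1/2,1/2)$.
\item[ii)] $\partial V/\partial q_0>0$ on all of $\Q$ if and only if $\rho$ is nondecreasing on $(0,m)$.
\item[iii)] Suppose that $f$ extends continuously to $0$, and let $\bar u=2m/(1+m)$. Both derivatives are negative on a neighborhood of the two axes in $[0,1/2]^2$ if and only if $\rho'<0$ on $[0,m/(2-m)]$ and
\begin{equation}\label{eq:edge}
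f(0)\Big[L(0)+\frac{1+m}{1-m}L(\bar u)\Big]<\int_0^{\bar u}(1-\theta)\,dF.
\end{equation}
\end{itemize}
\end{proposition}

Parts i) and iii) characterize the local pattern in Proposition 4 of FWWZ. The uniform distribution has $\rho\equiv1/2$ and falls under part ii) instead. Indeed, substituting $L(x)=(1-x)^2/2$ and (\ref{eq:ident}) into (\ref{eq:V}) yields
\begin{equation}\label{eq:uniform}
V(\q)=\frac{ka}{2m}\Big[1-q_1+\frac{q_1^2}{1-q_1}\cdot\frac{p}{1-p}\Big].
\end{equation}
This is strictly increasing in $q_0$, because $p$ is. Their claim that $\partial V/\partial q_0<0$ near the axes is thus incorrect for uniform ability.

We now turn to the range between the extremes. Write $\q\prec\q'$ if $\q\le\q'$ coordinatewise, $\q\ne\q'$, and
\begin{equation}\label{eq:order}
\frac{q_1}{a+mq_0}\le\frac{q_1'}{a+mq_0'}.
\end{equation}
Inequality (\ref{eq:order}) holds whenever $q_1$ rises proportionally at least as much as $q_0$. In particular, it holds along the symmetric line $q_1=q_0$.

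\begin{proposition}[Main result]\label{prop:main}
Fix a direction $d$.
\begin{itemize}
\item[i)] Suppose that $\kappa_d$ is nondecreasing on $(0,m)$. Then for all $\q\prec\q'$ in $\Q$,
\[
d\cdot\nabla V(\q)\ge0\quad\Longrightarrow\quad d\cdot\nabla V(\q')>0.
\]
\item[ii)] Suppose that $\kappa_d$ is not nondecreasing on $(0,m)$. Then there are symmetric systems $\q\prec\q'$, and a distribution whose hazard rate on $(0,m)$ is a constant multiple of $h$, for which
\begin{equation}\label{eq:reverse}
d\cdot\nabla V(\q)>0>d\cdot\nabla V(\q').
\end{equation}
\item[iii)] Suppose that $\q\le\q'$ in $\Q$ violate (\ref{eq:order}). Then (\ref{eq:reverse}) holds for some distribution with $\kappa_d$ nondecreasing on $(0,m)$.
\end{itemize}
\end{proposition}

Parts i) and ii) together form a characterization. Single crossing holds for all distributions with hazard rate proportional to $h$ on $(0,m)$ if and only if $\kappa_d$ is nondecreasing there. Part iii) shows that, under this hypothesis, $\prec$ cannot be enlarged by any other increase in the error rates.

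The reason for part i) is the following rearrangement of (\ref{eq:grad}):
\begin{equation}\label{eq:key}
\begin{split}
\frac{\Phi_d}{\kappa_d(t)}={}&L(m)+\frac{aq_1}{p}\cdot\frac{L(u)}{1-u}\\
&-\int_t^m\Big(\frac{\kappa_d(\theta)}{\kappa_d(t)}-1\Big)\bF(\theta)\,d\theta-\frac{1}{\kappa_d(t)}\int_m^u\omega_d\,dF.
\end{split}
\end{equation}
As noise grows, the cutoffs $t$ and $u$ move toward $m$. The two losses on the second line shrink, while the gain on the first line grows.

\subsection{The Shape of Firm Value}\label{sec:shape}

Since $\omega_d(\theta)/(1-\theta)$ is positive and nondecreasing, monotonicity of $g$ implies monotonicity of every $\kappa_d$. One condition therefore controls both partial derivatives.

\begin{proposition}\label{prop:regions}
\mbox{}
\begin{itemize}
\item[i)] Suppose that $g$ is nondecreasing on $(0,m)$. Along any $\prec$-increasing path, each partial derivative vanishes at most once, and the signs of $(\partial V/\partial q_1,\partial V/\partial q_0)$ can change only in the order
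\[
(-,-)\ \longrightarrow\ (-,+)\ \longrightarrow\ (+,+).
\]
If $g$ is nondecreasing and nonconstant on $(0,1)$, the signs are $(-,-)$ near perfect information.
\item[ii)] If $-\log(1-\theta)$ has a log-concave density, the same conclusions hold along every coordinatewise increasing path, whether or not (\ref{eq:order}) holds.
\end{itemize}
\end{proposition}

Under ii), each region $\{\partial V/\partial q_j>0\}$ is an upper set of $\Q$. Two monotone frontiers then separate the systems at which both errors hurt, only false negatives hurt, and both errors help.

Next consider symmetric noise, and let $v(q)=V(q,q)$ for $q\in[0,1/2]$. Call $v$ \emph{U-shaped} if there is $q^*\in(0,1/2)$ with $v'<0$ on $(0,q^*)$ and $v'>0$ on $(q^*,1/2)$.

\begin{proposition}\label{prop:U}
\mbox{}
\begin{itemize}
\item[i)] If $[m+(1-2m)\theta]\,h(\theta)$ is nondecreasing on $(0,1)$, then $v$ is U-shaped. This holds if $g$ is nondecreasing, and also if $h$ is nondecreasing and $m\le1/2$.
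\item[ii)] For every $m>1/2$, there is a log-concave density with $v(1/4)>\max\{v(0),v(1/2)\}$.
\item[iii)] For uniform ability, $v(0)=v(1/2)$ and $q^*=\sqrt m/(1+2\sqrt m)$.
\end{itemize}
\end{proposition}

A log-concave density has a nondecreasing hazard rate \citep{BB}. Hence \emph{firm value is U-shaped for all nondecreasing hazard rates, or for all log-concave densities, if and only if $k+c\le1/2$.}

To see why the threshold is $1/2$, note that the profit from a type between $t$ and $u$ is proportional to $p(\theta-t)$. With a large constant hazard rate, the average of $\theta-t$ in the pool barely moves with $t$. Firm value then follows $p=a+(2m-1)q$, which rises with noise exactly when $m>1/2$.

\subsection{Information Design}\label{sec:design}

Suppose that the firm has access to an arbitrary system with hurdle $\bar T$, cutoff $\bar t$ and value $\bar V$. Before hiring, it can publicly install any garbling of this system, and it then observes only the garbled signal.

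A \emph{top pooling} of size $x\in[0,1]$ merges the most favorable signals, of total reference probability $x$, into one grade and reveals all others. An atom at the boundary is split at random.

\begin{proposition}\label{prop:design}
For every $F$ and every available system:
\begin{itemize}
\item[i)] An optimal garbling exists, and every optimal garbling has the same hurdle distribution as a top pooling.
\item[ii)] The firm strictly prefers to discard some information if the available system is informative and
\[
P(\bar T=\bar t)<(m/k)f(\bar t)\bar V.
\]
Here $f(0)$ means $\liminf_{\theta\downarrow0}f(\theta)$.
\item[iii)] The maximum of firm value over all information systems is
\[
\frac{ka}{m}\max_{0\le x\le m}\rho(x).
\]
If $t^*$ is a maximizer, this value is attained by the binary system $q_1=0$, $q_0=at^*/[m(1-t^*)]$. No information is optimal if and only if $m$ is a maximizer. Perfect information is optimal if and only if $0$ is a maximizer.
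\end{itemize}
\end{proposition}

Only the most favorable signal determines who applies. Less favorable signals improve investment without attracting anyone, so the firm keeps them. By part ii), some ignorance is strictly profitable for \emph{every} ability distribution when the likelihood ratio $dP_1/dP_0$ is bounded and has no atom at its upper bound.

The table applies these results to the Beta$(\alpha,\beta)$ family used in the numerical work of FWWZ. Its entries hold for all $\beta>0$ and all costs.

\begin{center}
\begin{tabular}{lccc}
\hline\hline
 & $\alpha<1$ & $\alpha=1$ & $\alpha>1$\\ \hline
Local pattern of FWWZ's Proposition 4 & fails & fails & holds\\
$\partial V/\partial q_0>0$ on all of $\Q$ & yes & yes & no\\
$v$ is U-shaped & no & yes & yes\\
Perfect information is optimal & no & yes & yes\\
No information is optimal & yes & yes & no\\ \hline\hline
\end{tabular}
\end{center}

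For $\alpha\le1$, choosing no information remains optimal under any information cost that is lowest for the uninformative system. This proves the corner solution that FWWZ find numerically for Beta$(1/2,1)$.

\section{Conclusion}

A weighted hazard rate governs whether the marginal value of noise changes sign only once, and the function $\rho$ determines the best information system. The U-shape suggested by FWWZ holds for all nondecreasing hazard rates precisely when investment costs at most half of successful output.

Two limits should be noted. The necessity in Proposition \ref{prop:main} concerns families of distributions, so an individual distribution may display single crossing without meeting the condition. Also, the log-concavity in Proposition \ref{prop:regions} ii) is shown only to be sufficient.

\appendix
\bigskip
\begin{center}{\LARGE\textbf{Appendix}}\end{center}

\section{Extension: Unrestricted Wage Schedules}\label{app:wage}

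The probability of success given type $\theta$ and hurdle $T$ is
\[
\gamma(\theta,T)=\frac{m\theta(1-T)}{m\theta(1-T)+a(1-\theta)T}.
\]
It is continuous on $(0,1)\times[0,1]$, nondecreasing in $\theta$, decreasing in $T$, and equal to $m$ when $T=\theta$.

Fix $\q\in\Q$. Since $1-c>k$, every $y$ close enough to $1$ satisfies $\gamma(y,u)(1-c/y)>k$. Offer the wage $1$ to reports at most $y$ and the wage $c/y$ to reports above $y$. The firm never invests after the former and always invests after the latter. A high report pays type $\theta$ the amount $c(\theta/y-1)$, so the schedule is incentive compatible with pool $(y,1)$.

As $y\to1$, firm value tends to $1-k-c=a$. No contract attains $a$, because total surplus with type $\theta$ is at most $a\theta$ and rents in the pool are positive. The constant wage yields at most $(k/m)a$. The optimality claim in Proposition 1 of FWWZ thus requires a restriction on wages, such as ours.

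\section{Proofs}\label{app:proofs}

Throughout, $N=\E L(T)$ and $W=(m/k)V=N/\bF(t)$.

\subsection{Proof of Proposition \ref{prop:rent}}

\noindent\textbf{Part I.} We have $w^*-c=ca/m$ and $1-w^*-k=ka/m$. The manager and the firm therefore receive the shares $c/m$ and $k/m$ of (\ref{eq:surplus}). After report $\hat\theta$, the firm invests exactly when $T<\hat\theta$. Type $\theta$ then earns $(c/m)\E[(\theta-T)\mathbf 1_{\{T<\hat\theta\}}]$, which is maximized at $\hat\theta=\theta$. The maximum is positive exactly when $\theta>t$. Averaging the firm's share over the pool gives (\ref{eq:V}).

\medskip\noindent\textbf{Part II.} Let $t>0$, so that $P$ and $P_0$ have the same null sets. Let $J(y)$ be the investment event after report $y$. These events are lower sets in $T$, and hence are nested. The payoff of type $\theta$ from report $y$ is
\[
U(\theta,y)=\int_{J(y)}[\gamma(\theta,T)w(y)-c]\,d\big(\theta P_1+(1-\theta)P_0\big).
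\]
It is affine in $\theta$, with intercept $-cP_0(J(y))$. Thus $R=\max_yU(\cdot,y)$ is convex.

Reports near $0$ lead to no investment, because $\gamma(y,t)\to0$. So $R\ge0$, the pool is an interval $(b,1)$ with $b>0$, and $R=0$ on $(0,b]$. For $y<b$, the affine function $U(\cdot,y)$ is nonpositive on $(0,b)$ and zero at $y$. It therefore vanishes identically, and $J(y)$ is null.

Suppose that $w(y_0)<w^*$ for some $y_0>b$. For $\theta\in(b,y_0)$ we have $0<R(\theta)\le(c/m)\E(\theta-T)^+$, so $b\ge t$. Hence $\gamma(b,t)\ge m>k/(1-w(y_0))$. By continuity of $\gamma$ and monotonicity of $w$, the event $J(y)$ is not null for $y$ slightly below $b$. This is a contradiction.

Suppose next that $\bar w=w(y_0)>w^*$ for some $y_0>b$. The event $J=J(y_0)$ is not null, so $\bar w<1$ and $k/(1-\bar w)>m$. By uniform continuity, there is $\varepsilon>0$ such that
\[
\gamma(y,T)>\frac{k}{1-\bar w}\ \Longrightarrow\ \gamma(x,T)>m
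\qquad\text{whenever } b\le x<y\le y_0,\ y-x\le\varepsilon.
\]
Take such $x$ and $y$, and suppose that report $y$ gives the pair $(\bar w,J)$. The affine function $U(\cdot,y)-U(\cdot,x)$ is nonpositive at $x$ and nonnegative at $y$, so its intercept is nonpositive. This gives $J(x)\subseteq J$ up to a null set. Moreover, $w(x)\le\bar w$, and $\gamma(x,T)\bar w>c$ on $J$. Hence $U(x,y)>0$, and $U(x,y)>U(x,x)$ unless report $x$ also gives $(\bar w,J)$. Incentive compatibility forces the latter. Starting at $y_0$, finitely many such steps reach $x=b$ and give $R(b)>0$, a contradiction.

Thus $w=w^*$ on the pool, where $R(\theta)=(c/m)\E(\theta-T)^+$. Since this is positive on $(b,1)$ and tends to $0$ at $b$, we have $b=t$. $\square$

\subsection{Proof of Equation (\ref{eq:grad}) and Proposition \ref{prop:general}}

From (\ref{eq:ptu}),
\begin{equation}\label{eq:move}
d\cdot\nabla t=\frac{\omega_d(t)}{p}>0,\qquad d\cdot\nabla u=-\frac{\omega_d(u)}{1-p}<0.
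\end{equation}
Also,
\[
N=\int_t^1[a\theta(1-q_1)-m(1-\theta)q_0]\,dF+\int_u^1[a\theta q_1-m(1-\theta)(1-q_0)]\,dF.
\]
Each integrand vanishes at its lower limit, so $d\cdot\nabla N=-\int_t^u\omega_d\,dF$. The quotient rule now gives (\ref{eq:grad}). For the directions $(1,0)$ and $(0,1)$ it reads
\begin{equation}\label{eq:partials}
\frac{\Phi_1}{a}=t\,h(t)\frac Np-\int_t^u\theta\,dF,\qquad
\frac{\Phi_0}{m}=g(t)\frac Np-\int_t^u(1-\theta)\,dF.
\end{equation}

\medskip\noindent\textbf{Part I.} If $\Phi_0\le0$ and $t<u$, then
\[
t\,h(t)\frac Np\le\frac{t}{1-t}\int_t^u(1-\theta)\,dF<\int_t^u\theta\,dF,
\]
so $\Phi_1<0$. As $\q\to(1/2,1/2)$, both cutoffs tend to $m$, and $\Phi_d\to2\kappa_d(m)L(m)>0$.

\medskip\noindent\textbf{Part II.} Integration by parts gives $\int_t^1(1-\theta)\,dF=(1-t)\bF(t)-L(t)$. Differentiating $\rho$, we obtain
\begin{equation}\label{eq:rho}
(1-t)^2\bF(t)\rho'(t)=g(t)L(t)-\int_t^1(1-\theta)\,dF=\int_t^1[g(t)-g(\theta)]\bF(\theta)\,d\theta.
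\end{equation}
On $\Q$, $\Phi_0/m$ strictly exceeds (\ref{eq:rho}), because $N/p>L(t)$ and $u<1$. For any fixed $t\in(0,m)$, it converges to (\ref{eq:rho}) as $q_1\to0$ with $q_0=at(1-q_1)/[m(1-t)]$. This proves ii).

\medskip\noindent\textbf{Part III.} The expressions (\ref{eq:partials}) extend continuously to $[0,1/2]^2$. By compactness and Part I, both are negative near the axes if and only if $\Phi_0<0$ on the axes.

On the axis $q_1=0$, $\Phi_0/m$ equals (\ref{eq:rho}), and $t$ ranges over $[0,m/(2-m)]$. On the axis $q_0=0$, we have $t=0$, $p=a(1-q_1)$ and $u=m/(m+aq_1)$. Both $p$ and $u$ decrease in $q_1$, so $\Phi_0$ is largest at $q_1=1/2$. There $u=\bar u$ and $(1-p)/p=(1+m)/(1-m)$, so $\Phi_0<0$ is (\ref{eq:edge}). $\square$

\subsection{Proof of Proposition \ref{prop:main}}

We drop the subscript $d$.

\medskip\noindent\textbf{Part I.} To obtain (\ref{eq:key}), split both $L(t)$ and the integral in (\ref{eq:grad}) at $m$. Then use $\omega f=\kappa\bF$ and (\ref{eq:ident}).

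Move from $\q$ to $\q'\succ\q$. By (\ref{eq:move}), $t$ strictly rises and $u$ strictly falls. Since
\begin{equation}\label{eq:z}
\frac{p}{q_1}=\frac{a+mq_0}{q_1}-a,
\end{equation}
condition (\ref{eq:order}) says that $q_1/p$ weakly rises. Consider the three nonconstant terms of (\ref{eq:key}).

The ratio $L(u)/(1-u)$ is the average of $\bF$ over $[u,1]$, which strictly rises as $u$ falls. So the term containing it strictly rises. The integral over $[t,m]$ has a nonnegative integrand that is nonincreasing in $t$, and its domain shrinks. So it weakly falls. Finally, $\int_m^u\omega\,dF/\kappa(t)$ falls, because $u$ falls and $\kappa(t)$ weakly rises.

Hence $\Phi/\kappa(t)$ is strictly larger at $\q'$ than at $\q$. It has the sign of $d\cdot\nabla V$, which proves i).

\medskip\noindent\textbf{Part II.} Choose $0<t_1<t_2<m$ with $\kappa(t_1)>\kappa(t_2)$. Replacing $t_1$ by the largest maximizer of $\kappa$ on $[t_1,t_2]$, we may assume that $\kappa<\kappa(t_1)$ on $(t_1,t_2]$. On the symmetric line, $t$ increases from $0$ to $m$. So there are symmetric systems $\q\prec\q'$ with cutoffs $t_1$ and $t_2$.

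For real $n,j>0$, consider the survival function
\[
\bF(\theta)^n\exp\{-j[(\theta-m)^+]^2\}.
\]
Its density is continuous and positive, and its hazard rate on $(0,m)$ is $nh$. As $j\to\infty$, its mass $\bF(m)^n$ above $m$ concentrates at $m$. By (\ref{eq:key}), the corresponding $\Phi$ at any fixed system with cutoff $t$ converges to
\[
\Delta_n(t)=n\int_t^m[\kappa(t)-\kappa(\theta)]\bF(\theta)^n\,d\theta-\omega(m)\bF(m)^n.
\]
For every $n$,
\[
\Delta_n(t_1)-\Delta_n(t_2)=n\int_{t_1}^{t_2}[\kappa(t_1)-\kappa]\bF^n\,d\theta+n[\kappa(t_1)-\kappa(t_2)]\int_{t_2}^m\bF^n\,d\theta>0.
\]

As $n\to0$, $\Delta_n(t_1)\to-\omega(m)<0$. On the other hand, fix $y\in(t_1,t_2)$. There are constants $C_1,C_2>0$ with
\[
\Delta_n(t_1)\ge nC_1\bF(y)^n-(n+1)C_2\bF(t_2)^n,
\]
which is positive for large $n$. The continuous function $n\mapsto\Delta_n(t_1)$ therefore has a largest zero $n_0$, and $\Delta_{n_0}(t_2)<0$. For $n$ slightly above $n_0$, we have $\Delta_n(t_1)>0>\Delta_n(t_2)$. Taking $j$ large gives (\ref{eq:reverse}).

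\medskip\noindent\textbf{Part III.} Let $z$ and $z'$ be the values of $q_1/p$ at $\q$ and $\q'$. By (\ref{eq:z}), $z>z'$. Choose $n>0$ with
\[
a(1+z')<\omega(m)/n<a(1+z).
\]
Let $t$ be the cutoff at $\q$; the cutoff at $\q'$ is larger. On $(0,m]$, take the hazard rate $n\min\{1,\theta/t\}/\omega(\theta)$, which is continuous, positive and bounded. Then $\kappa$ is nondecreasing and equals $n$ on $[t,m]$.

Extend the density continuously and positively to $(m,1)$, along a sequence for which the conditional distribution above $m$ converges weakly to equal masses at $m$ and $1$. In the limit,
\[
L(m)=\frac{a\bF(m)}2,\qquad \frac{L(u)}{1-u}=\frac{\bF(m)}2,\qquad \int_m^u\omega\,dF=\frac{\omega(m)\bF(m)}2.
\]
The integral over $[t,m]$ in (\ref{eq:key}) is zero at both systems. So (\ref{eq:key}) converges at $\q$ to $\tfrac12\bF(m)[a(1+z)-\omega(m)/n]>0$. At $\q'$, it converges to the same expression with $z'$, which is negative. A distribution far enough along the sequence satisfies (\ref{eq:reverse}). $\square$

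\subsection{Proof of Proposition \ref{prop:regions}}

\noindent\textbf{Part I.} The order of signs follows from Proposition \ref{prop:main} i), applied to both coordinate directions, and Proposition \ref{prop:general} i). If $g$ is nondecreasing and nonconstant on $(0,1)$, then $g(0+)$ is finite. As $\q\to0$, (\ref{eq:partials}) gives
\[
\Phi_1\to-aL(0)<0,\qquad \Phi_0\to m\int_0^1[g(0+)-g]\bF\,d\theta<0.
\]

\medskip\noindent\textbf{Part II.} Let $\varphi$ be the density of $-\log(1-\theta)$. Log-concavity makes $\varphi(x+y)/\varphi(x)$ nonincreasing in $x$ for each $y\ge0$. At $x=-\log(1-\theta)$, the integral of this ratio over $y\ge0$ is $1/g(\theta)$. So $g$ is nondecreasing, and Part I covers increases in $q_1$. Any coordinatewise increase can be made one coordinate at a time, so it remains to raise $q_0$ with $q_1$ fixed.

Put $x=-\log(1-t)$ and $\ell=\log[(1-t)/(1-u)]$. By (\ref{eq:partials}) and (\ref{eq:ident}), $\partial V/\partial q_j$ has the sign of $W-B_j$, where
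\[
B_j=a(1-q_1)\int_0^\ell r_j(x,y)\frac{\varphi(x+y)}{\varphi(x)}\,dy,\qquad r_0=e^{-y},\quad r_1=1+\frac{1-e^{-y}}{e^x-1}.
\]
The integrand is positive, continuous and nonincreasing in $x$. By (\ref{eq:move}), $x$ increases in $q_0$ and $\partial\ell/\partial q_0<0$. At each point, the difference quotients of $B_j$ in $q_0$ therefore have a strictly negative upper limit.

At a zero of $W-B_j$, we have $\partial W/\partial q_0\ge0$. This is immediate for $j=0$ and follows from Proposition \ref{prop:general} i) for $j=1$. So $W-B_j$ is negative just to the left of each zero and positive just to the right. A continuous function with this property, once nonnegative, is positive thereafter. $\square$

\subsection{Proof of Proposition \ref{prop:U}}

\noindent\textbf{Part I.} Take $d=(1,1)$, so that $\omega_d(\theta)=m+(1-2m)\theta$. This weight is bounded away from zero and $\int_0^1h=\infty$, so the nondecreasing function $\kappa_d$ is not constant. As $q\to0$,
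\[
\Phi_d\to\int_0^1[\kappa_d(0+)-\kappa_d(\theta)]\bF(\theta)\,d\theta<0.
\]
Near $q=1/2$, $\Phi_d>0$ by Proposition \ref{prop:general} i). Proposition \ref{prop:main} i) now gives the U-shape. The two sufficient conditions hold because $\omega_d(\theta)/(1-\theta)$ is always increasing, and $\omega_d$ is nondecreasing when $m\le1/2$.

\medskip\noindent\textbf{Part II.} Take the log-concave density
\[
f(\theta)\propto\exp\{-n\theta-(n/a)(\theta-m)^+\}.
\]
Let $e(x)=L(x)/\bF(x)$ be the mean of $\theta-x$ given $\theta>x$. The slope of $\log f$ is at most $-n$ everywhere and equals $-n(1+a)/a$ above $m$. Comparison with exponential distributions gives
\[
\frac{nm}{k}\,v(0)=na\,e(0)\le a,\qquad \frac{nm}{k}\,v(1/2)=n\,e(m)\le\frac{a}{1+a}.
\]
At $q=1/4$, the cutoff $t<m$ does not depend on $n$, and $p=a+(2m-1)/4>a$. Given $\theta>t$, the variable $n(\theta-t)$ has an unnormalized density equal to $e^{-y}$ up to $n(m-t)$ and at most $e^{-y}$ afterward. Dominated convergence gives $n\,e(t)\to1$. Hence
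\[
\frac{nm}{k}\,v(1/4)\ge p\,n\,e(t)>a
\]
for large $n$.

\medskip\noindent\textbf{Part III.} With $x=q/(1-q)$, equation (\ref{eq:uniform}) becomes
\[
v(q)=\frac{ka}{2m}\Big[1-\frac{mx(1-x)}{ax+m}\Big].
\]
The values at $x=0$ and $x=1$ agree. The derivative has the sign of $ax^2+2mx-m$, whose positive root is $\sqrt m/(1+\sqrt m)$. Substituting into $q=x/(1+x)$ gives $q^*$. $\square$

\subsection{Proof of Proposition \ref{prop:design}}

Let $\xi$ be the quantile function of $\bar T$ under $P$. The top pooling of size $x$ has cutoff and normalized value
\[
t(x)=\frac1x\int_0^x\xi(y)\,dy,\qquad W(x)=\frac{N(x)}{\bF(t(x))},\qquad N(x)=xL(t(x))+\int_x^1L(\xi(y))\,dy,
\]
with $t(0)=\bar t$. These functions are continuous on $[0,1]$, and $t(x)$ rises from $\bar t$ to $m$.

\medskip\noindent\textbf{Part I.} Take any garbling, with hurdle $T$ and cutoff $t\in[\bar t,m]$. Choose $x$ with $t(x)=t$. Let $S(\theta)=\E(\theta-T)^+$, and define $\bar S$ and $S_x$ in the same way for the available system and the top pooling. The function $S$ is convex and vanishes on $[0,t]$. Jensen's inequality gives $S\le\bar S$.

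We claim that $S\le S_x$. This is immediate if $x=0$. If $x>0$, then $\xi(x)\ge t$ and
\[
S_x(\theta)=x(\theta-t)^++\int_x^1(\theta-\xi(y))^+\,dy.
\]
This function is zero on $[0,t]$, affine on $[t,\xi(x)]$, and equal to $\bar S$ on $[\xi(x),1]$. The claim is therefore clear on the first and last intervals. On the middle interval it follows from convexity of $S$.

The two systems have the same pool, and the numerators of their values are $\int S\,dF$ and $\int S_x\,dF$. Since $f>0$, the top pooling is strictly better unless $S=S_x$. In that case the hurdle distributions agree, because the right derivative of $S$ is the distribution function of $T$. A maximizer of the continuous function $W(x)$ is therefore an optimal garbling.

\medskip\noindent\textbf{Part II.} Let $x_0=P(\bar T=\bar t)<1$. For $x>x_0$, we have $t(x)>\bar t$, and $t(x)\to\bar t$ as $x\downarrow x_0$. Since $L$ is decreasing and $1$-Lipschitz,
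\[
N(0)-N(x)=\int_0^x[L(\xi(y))-L(t(x))]\,dy\le x\,[t(x)-\bar t].
\]
It follows that
\[
\bF(t(x))\,[W(x)-W(0)]\ge W(0)\,[F(t(x))-F(\bar t)]-x\,[t(x)-\bar t].
\]
After division by $t(x)-\bar t$, the right side has lower limit at least $W(0)f(\bar t)-x_0>0$ as $x\downarrow x_0$.

\medskip\noindent\textbf{Part III.} Every system is a garbling of perfect information, whose hurdle is $0$ with reference probability $a$ and $1$ otherwise. A top pooling with $x\le a$ loses no information. For $x\in[a,1]$, the cutoff $t=1-a/x$ ranges over $[0,m]$, and
\[
W(x)=\frac{xL(t)}{\bF(t)}=a\rho(t).
\]
The top grade contains all successes and the fraction $(x-a)/m=at/[m(1-t)]$ of failures. The result follows from Part I. $\square$

\subsection{Proof of the Entries in the Table}

For Beta$(\alpha,\beta)$, the substitution $\theta=1-(1-x)y$ gives
\[
\frac1{g(x)}=\int_0^1y^{\beta-1}\Big(y+\frac{1-y}{x}\Big)^{\alpha-1}dy.
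\]
So $g$ is strictly decreasing, constant, or strictly increasing according as $\alpha<1$, $\alpha=1$, or $\alpha>1$. By (\ref{eq:rho}), $\rho'$ is respectively positive, zero, or negative. For $\alpha>1$, we also have $f(0)=0$ and $\rho'(0)<0$, and (\ref{eq:edge}) holds. The first two rows now follow from Proposition \ref{prop:general}, and the last two from Proposition \ref{prop:design} iii).

For $\alpha\ge1$, the U-shape follows from Proposition \ref{prop:U} i). For $\alpha<1$, $h(t)\to\infty$ as $t\to0$, so (\ref{eq:grad}) gives $v'>0$ near $q=0$. $\square$

\end{document}
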